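\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dynkin's problem for the fractional Laplacian]{Semilinear nonlocal elliptic equations with absorption: Dynkin's problem for the fractional Laplacian}
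\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive solutions of (E) $(-\Delta)^su+u^p=0$ in a bounded $C^2$ domain of $\R^N$, $N\ge2$, which vanish outside the domain. No condition is imposed at the boundary. For the Laplacian, the works of Mselati, Dynkin, Marcus and V\'eron show that every positive solution is $\sigma$-moderate, that is, an increasing limit of solutions whose boundary data are finite measures. We prove that for $0<s<1$ this is true if and only if $p\notin[\frac{N+s}{N-s},1+2s]$. Outside this interval, we recover each solution of (E) from its behavior along the normals to the boundary, and we characterize the removable boundary sets. Inside the interval, we construct a positive solution which vanishes on the boundary off a polar set and dominates no nontrivial solution with measure data. This phenomenon has no local counterpart.
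\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of semilinear nonlocal equations starts from a measure and constructs a solution having this measure as datum. It is natural to ask whether such solutions, together with their monotone limits, exhaust all positive solutions. In this paper we answer this question for
\begin{equation}\label{E}
\left\{\begin{aligned}
(-\Delta)^su+u^p&=0&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega,
\end{aligned}\right.
\end{equation}
where $0<s<1$, $p>1$ and $\Omega$ is a bounded $C^2$ domain. The behavior of $u(x)$ as $x$ tends to $\partial\Omega$ from inside is left completely free.

\medskip
\noindent\textbf{A survey of related work.}
The study of $-\Delta u+u^p=0$ with boundary measures began with Gmira and V\'eron \cite{GV}. For $p<\frac{N+1}{N-1}$, all positive solutions were classified by Le Gall \cite{LG} when $p=N=2$, and by Marcus and V\'eron \cite{MV98} in general. For larger $p$, Dynkin and Kuznetsov \cite{DK} classified the $\sigma$-moderate solutions. Whether every positive solution is $\sigma$-moderate became the central question of the subject, and we refer to it as \emph{Dynkin's problem}. It was answered affirmatively by Mselati \cite{Mse} for $p=2$, by Dynkin \cite{Dyn} for $1<p\le2$, and by Marcus \cite{Mar} in the whole supercritical range. The first two proofs are probabilistic. The last one uses the capacitary estimates of Marcus and V\'eron (see \cite{MV04}) and Ancona's potential theory of Schr\"odinger operators.

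For \eqref{E}, several particular families of solutions are known. Chen, Felmer and Quaas \cite{CFQ} constructed solutions which blow up like $\dist(x,\partial\Omega)^{-2s/(p-1)}$ when $1+2s<p<\frac{1+s}{1-s}$. Abatangelo \cite{Ab15,Ab17} treated singular boundary data and more general nonlinearities. Nguyen and V\'eron \cite{NV} treated boundary measures and isolated boundary singularities, for which the critical exponent is $\frac{N+s}{N-s}$. Solutions with a harmonic majorant were studied in \cite{BJK,BVW}. These works concern solutions with given data or a given growth rate. We know of no earlier result which represents an arbitrary solution of \eqref{E} by boundary measures.

Our starting point is the paper of Huynh and Nguyen \cite{HN}. Using estimates on the Green kernel, they describe the positive solutions of nonlocal equations with a source term and measure data, below a critical exponent which for $(-\Delta)^s$ is again $\frac{N+s}{N-s}$. With a source term, one cannot expect the data to determine the solution. For the Laplacian there are even singular solutions with zero data in the supercritical case \cite{DMP,SZ}. With absorption there is a comparison principle, so a complete description can be hoped for.

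\medskip
\noindent\textbf{Aim of the paper.}
We solve Dynkin's problem for \eqref{E} for every $s\in(0,1)$, $N\ge2$ and $p>1$. The answer is affirmative if $p<\frac{N+s}{N-s}$ or $p>1+2s$, and negative otherwise. The proofs are analytic. They use neither capacitary estimates nor fine topologies.

\section{Preliminaries, basic assumptions and definitions}

Throughout, $0<s<1$, $N\ge2$, $p>1$, and $\Omega\subset\R^N$ is a bounded $C^2$ domain with diameter $d_\Omega$. Functions on $\Omega$ are extended by zero. Put
\[
\delta(x):=\dist(x,\partial\Omega),\qquad d(x,y):=\delta(x)+\delta(y)+|x-y|,\qquad
\beta:=\frac{2s}{p-1},\qquad p^*:=\frac{N+s}{N-s}.
\]
Note that $p<p^*$ means $\beta>N-s$, that $p>1+2s$ means $\beta<1$, and that $p^*<1+2s$. We write $p'=p/(p-1)$, and $\mathbf n_\xi$ is the inner unit normal at $\xi\in\partial\Omega$. The symbols $\lesssim$, $\gtrsim$, $\sim$ hide constants depending on $N,s,p,\Omega$ and on parameters which have been fixed. We denote by $\M^+(\partial\Omega)$ the finite nonnegative measures on $\partial\Omega$, and by $\M^+(\Omega,\delta^s)$ the nonnegative measures $\tau$ on $\Omega$ with $\int\delta^sd\tau<\infty$.

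\subsection{Geometry}
There is $c_0\in(0,\frac12]$ such that, for $x\in\overline\Omega$ and $0<r\le d_\Omega$, the set $\Omega\cap B(x,r)$ contains a ball $B(z,2c_0r)$. We call $z$ a \emph{corkscrew point} for $(x,r)$. For $x\in\Omega$, $R\ge\delta(x)$ and $-1<\alpha<\gamma$,
\begin{equation}\label{int}
\int_{\Omega\cap B(x,R)}\delta^\alpha dy\lesssim R^{N+\alpha},\qquad
\int_\Omega\frac{\delta(y)^\alpha\,dy}{(R+|x-y|)^{N+\gamma}}\lesssim R^{\alpha-\gamma}.
\end{equation}
Let $\ell:\Omega\to(0,d_\Omega]$ be $\frac12$-Lipschitz, and let $\Psi>0$ satisfy $\Psi(y)\sim\Psi(x)$ for $y\in\Omega\cap B(x,\ell(x))$. By Fubini's theorem, for every $g\ge0$ on $\Omega$,
\begin{equation}\label{avg}
\int_\Omega\Psi g\,dx\sim\int_\Omega\frac{\Psi(x)}{\ell(x)^N}\int_{B(x,\ell(x))}g\,dy\,dx.
\end{equation}
For a nonempty compact set $S\subset\partial\Omega$ put $\delta_S:=\dist(\cdot,S)$. We use the tails
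\[
\Theta_r[v](x):=\int\frac{v(y)\,dy}{(r+|x-y|)^{N+2s}},\qquad
\K_S[v](x):=\Theta_{\delta_S(x)}[v](x),\qquad
\T[v]:=\delta^{2s}\,\K_{\partial\Omega}[v].
\]

\subsection{The operator and its kernels}
Let $J(x)=c_{N,s}|x|^{-N-2s}$ and
\[
\L v(x):=(-\Delta)^sv(x)=\mathrm{P.V.}\int_{\R^N}J(x-y)\,(v(x)-v(y))\,dy.
\]
If $v$ is not smooth, $\L v$ is taken in the sense of distributions. Let $G$ and $M$ be the Green and Martin kernels of $\L$ in $\Omega$, and let $\G$ and $\Mb$ be the corresponding integral operators. We use the following known facts.

\begin{enumerate}[label=(K\arabic*),ref=K\arabic*]
\item\label{K1} (\cite{CS1,CS2,CV}; see also \cite[Section 4]{HN}.) One has $\G[1]\sim\delta^s$ and
\[
G(x,y)\sim\frac{\delta(x)^s\delta(y)^s}{|x-y|^{N-2s}\,d(x,y)^{2s}},\qquad
M(x,\xi)\sim\frac{\delta(x)^s}{|x-\xi|^N}.
\]
The map $\G:L^1(\Omega,\delta^s)\to L^1(\Omega)$ is compact. If $p<p^*$, it is bounded into $L^p(\Omega,\delta^s)$.
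\item\label{K2} (Riesz--Martin decomposition \cite{Bog,CS2}.) A function $0\le v\in L^1(\Omega)$ satisfies $\L v=\tau\ge0$ in $\Omega$ if and only if $\tau\in\M^+(\Omega,\delta^s)$ and $v=\G[\tau]+\Mb[\mu]$ for some $\mu\in\M^+(\partial\Omega)$. The measure $\mu$ is unique.
\item\label{K3} (Kato's inequality; see \cite{CV}.) If $\L v\le g$ in an open set $O$ and $g\in L^1_{\rm loc}(O)$, then $\L v^+\le g\one_{\{v>0\}}$ in $O$.
\item\label{K4} (Mean value inequality \cite{Sil}.) If $v\ge0$ and $\L v\le0$ in $B(x,2r)$, then $v\lesssim r^{2s}\Theta_r[v](x)$ a.e.\ in $B(x,r)$.
\item\label{K5} (Interior regularity \cite{RS}.) If $\L v=g$ in $B_1$ and $0\le\alpha<\alpha'<\alpha+2s$, then
\[
\|v\|_{C^{\alpha'}(B_{1/2})}\lesssim\|v\|_{C^\alpha(B_1)}+\|g\|_{C^\alpha(B_1)}+\Theta_1[|v|](0),
\]
where $C^0$ is read as $L^\infty$.
\end{enumerate}

For $z\in\Omega$ fix $0\le\psi_z\in C_c^\infty(B(z,\delta(z)/4))$ such that $\int\psi_z=1$, $\psi_z\lesssim\delta(z)^{-N}$, and $\psi_z\gtrsim\delta(z)^{-N}$ on $B(z,\delta(z)/8)$. By \eqref{K1},
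\begin{equation}\label{Gamma}
\Gamma_z:=\G[\psi_z]\sim\delta(z)^s\,\delta^s\rho_z^{-N},\qquad\text{where }\rho_z(x):=\delta(z)+|x-z|.
\end{equation}

\section{Formulation of the problem, features and main results}

\noindent\textbf{Formulation of the problem.}
The condition $u\in L^1(\Omega)$ below is needed for $\L u$ to make sense.

\begin{definition}
A \emph{solution} is a function $0\le u\in L^1(\Omega)\cap L^p_{\rm loc}(\Omega)$ such that $\L u+u^p=0$ in $\mathcal D'(\Omega)$. Subsolutions and supersolutions are defined with $\le$ and $\ge$. A solution is \emph{moderate} if $u\le\Mb[\mu]$ for some $\mu\in\M^+(\partial\Omega)$. It is \emph{$\sigma$-moderate} if it is the limit of an increasing sequence of moderate solutions.
\end{definition}

By \eqref{K4} and \eqref{K5}, solutions are continuous in $\Omega$ and solve the equation pointwise. A nonzero solution is positive, since $\L u<0$ at a zero, and hence it is smooth in $\Omega$. Let
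\[
\E:=\{\mu\in\M^+(\partial\Omega):\Mb[\mu]\in L^p(\Omega,\delta^s)\}
\]
be the cone of measures of finite energy. For $\mu\in\E$ there is a unique solution $u_\mu$ with
\[
u_\mu+\G[u_\mu^p]=\Mb[\mu]
\]
(see \cite{NV} or Lemma \ref{exist}). A Borel set of $\partial\Omega$ is \emph{polar} if it is null for every $\mu\in\E$. \emph{Quasi-everywhere} means outside a polar set. If $p<p^*$, then $\E=\M^+(\partial\Omega)$ by \eqref{K1}, and only the empty set is polar.

\medskip
\noindent\textbf{Features.}
Three points separate \eqref{E} from the local equation.
\begin{itemize}
\item The equation at a point feels the mass of $u$ near the whole boundary. This mass acts as a source term.
\item There is no universal bound on solutions when $p\le1+2s$. Even for $p>1+2s$, such a bound cannot be obtained from a barrier in a ball alone.
\item The tools of the local proofs, namely the Brownian snake and Ancona's theory, are not at our disposal.
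\end{itemize}

\medskip
\noindent\textbf{Main results.}
The first two theorems show that \emph{every solution is $\sigma$-moderate if and only if $p\notin[p^*,1+2s]$.}

\begin{theorem}[Representation]\label{T1}
Assume $p<p^*$ or $p>1+2s$. For every solution $u$ there is an increasing sequence $\{\mu_n\}\subset\E$ such that $u_{\mu_n}\uparrow u$. Moreover, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $p>1+2s$, all solutions satisfy $u\le C\delta^{-\beta}$ with $C=C(N,s,p,\Omega)$, and every increasing sequence in $\E$ defines a solution.
\item If $p\le1+\frac{2s}N$, every solution is moderate.
\end{enumerate}
\end{theorem}

\begin{theorem}[Counterexample]\label{T2}
Assume $p^*\le p\le1+2s$. There are a compact polar set $F\subset\partial\Omega$ of Hausdorff dimension zero and a solution $u>0$ such that
\begin{enumerate}[label=(\roman*)]
\item $u(x)\to0$ as $x$ tends to any point of $\partial\Omega\setminus F$;
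\item the only moderate solution below $u$ is $0$.
\end{enumerate}
In particular, $u$ is not $\sigma$-moderate.
\end{theorem}

The solutions of Theorem \ref{T1} are determined by their boundary behavior. Define the \emph{trace} of a solution $u$ as
\[
\Tr(u):=\Big\{\mu\in\E:\ \liminf_{t\to0^+}\frac{u}{\Mb[\mu]}(\xi+t\mathbf n_\xi)\ge1\ \text{ for $\mu$-a.e.\ }\xi\Big\}.
\]

\begin{theorem}[Uniqueness]\label{T3}
Assume $p<p^*$ or $p>1+2s$, and let $u,\tilde u$ be solutions.
\begin{enumerate}[label=(\roman*)]
\item One has $u=\sup\{u_\mu:\mu\in\Tr(u)\}$. In particular, $u=\tilde u$ if $\Tr(u)=\Tr(\tilde u)$.
\item One has $u\le\tilde u$ in $\Omega$ if and only if
\begin{equation}\label{bc}
\liminf_{t\to0^+}\frac{u-\tilde u}{u+\delta^{s-1}}(\xi+t\mathbf n_\xi)\le0\qquad\text{for quasi-every }\xi\in\partial\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Removability]\label{C}
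Assume $p>1+2s$ and let $F\subset\partial\Omega$ be compact. There is a nonzero solution which is bounded near every point of $\partial\Omega\setminus F$ if and only if $F$ is not polar. If $p\ge\frac{1+s}{1-s}$, then \eqref{E} has no nonzero solution at all.
\end{corollary}

By Theorem \ref{T2}, both parts of Theorem \ref{T3} and the removability criterion fail for $p^*\le p\le1+2s$. We do not classify the solutions in that range.

Let us describe the proofs. Let $u_*$ be the supremum of all $u_\mu$ lying below $u$. A short convexity argument shows that an estimate $u\le Cu_*$, with any constant $C$, forces $u=u_*$ (Proposition \ref{improve}). So it is enough to prove an estimate which loses a constant.

For $p>1+2s$, we approximate $u$ by bounded solutions of $\L u_k+u_k^p=f_k$ and damp the data $f_k$ by a quotient of two Green potentials, one for $\L+u_k^{p-1}$ and one for $\L$. The damped data still capture the size of $u$ near a given point. A commutator estimate and Schur's test show that they have bounded energy. The idea of regarding $u$ as a solution of a linear Schr\"odinger equation goes back to \cite{DK,Mar}.

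For $p<p^*$, the tail of $u$ solves a sublinear integral inequality, and the tail of $u_*$ solves the reverse one. We compare them by adapting an argument of Verbitsky \cite{Ver}. We then pass to pointwise values with a barrier of the kind used for the boundary Harnack principle in \cite{BKK}.

For $p^*\le p\le1+2s$, we build a subsolution from bumps accumulating on a Cantor set. Each bump is sustained only by the mass of the smaller bumps, wherever they are placed nearby. This allows the Cantor set to be extremely thin.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sG} contains estimates on the Green kernel, and Section \ref{sL} contains linear and local estimates. The minorant $u_*$ is studied in Section \ref{sM}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{sR} and \ref{sC}. Theorem \ref{T3} and Corollary \ref{C} are proved in Section \ref{sU}.

\section{Green kernel}\label{sG}

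\subsection{Weighted estimates}
It is essential that the next estimate is uniform in $z$.

\begin{proposition}\label{schur}
Assume $p>1+2s$. Let $z\in\Omega$, and let $g,\Phi\ge0$ satisfy $g\lesssim\delta^{-2s}\Phi$ and
\begin{equation}\label{flux0}
\int_{B(\xi,r)}g\,\delta^sdx\lesssim\frac1r\int_{B(\xi,4r)}\Phi\,\delta^{1-s}dx\qquad\text{for }\xi\in\partial\Omega,\ 0<16r\le\rho_z(\xi).
\end{equation}
Then $\int_\Omega\Gamma_z\,\G[g]^p\,dx\lesssim\int_\Omega\Gamma_z\,\Phi^p\,dx$, with a constant independent of $z$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_z$.

\textbf{Step 1.} Fix $x\in\Omega$ and put $\ell(y):=\frac1{100}\min\{\rho(y),\delta(x)+|x-y|\}$. For $y\in\Omega$ and $\ell=\ell(y)$ we have
\[
\int_{B(y,\ell)}g\,\delta^s\lesssim\frac1\ell\int_{B(y,14\ell)}\Phi\,\delta^{1-s}.
\]
If $\ell\le\delta(y)/2$, this follows from $g\lesssim\delta^{-2s}\Phi$. Otherwise, apply \eqref{flux0} with $r=3\ell$ at a boundary point nearest to $y$. Using \eqref{avg} with the radii $\ell$ and $14\ell$, we get
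\[
\int_\Omega\frac{g(y)\delta(y)^s}{d(x,y)^N}\,dy\lesssim\int_\Omega\frac{\Phi(y)\delta(y)^{1-s}}{d(x,y)^N}\Big(\frac1{d(x,y)}+\frac1{\rho(y)}\Big)dy.
\]
If $\rho(y)\ge\rho(x)/2$, then $d(x,y)\lesssim\rho(y)$. Otherwise $d(x,y)\gtrsim\rho(x)$. Hence, by \eqref{K1}, $\G[g](x)\lesssim\int k(x,y)\Phi(y)\,dy$, where $k=k_0+k_1+k_2$ and
\[
k_0:=\frac{\one_{\{|x-y|<\delta(x)/2\}}}{\delta(x)^{2s}|x-y|^{N-2s}},\qquad
k_1:=\frac{\delta(x)^s\delta(y)^{1-s}}{d(x,y)^{N+1}},\qquad
k_2:=\frac{\delta(x)^s\delta(y)^{1-s}}{\rho(x)^N\rho(y)}\one_{\{\rho(y)\le\rho(x)\}}.
\]

\textbf{Step 2.} Let $a:=s/(p-1)\in(0,\frac12)$. We claim that
\begin{equation}\label{st}
\int_\Omega k(x,y)\,\delta(y)^{-a}dy\lesssim\delta(x)^{-a},\qquad
\int_\Omega k(x,y)\,\rho(x)^{-N}dx\lesssim\rho(y)^{-N}.
\end{equation}
Both bounds are clear for $k_0$. The first one holds for $k_1$ by \eqref{int}. For $k_2$, summing \eqref{int} over the dyadic shells of $\rho$ gives $\int_{\{\rho\le R\}}\delta^{1-s-a}\rho^{-1}\lesssim R^{N-s-a}$. So the first integral is $\lesssim\delta(x)^s\rho(x)^{-s-a}\le\delta(x)^{-a}$.

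For the second bound we use $\delta\le\rho$. The contribution of $k_2$ is at most
\[
\rho(y)^{-s}\int_{\{\rho\ge\rho(y)\}}\rho^{s-2N}dx\lesssim\rho(y)^{-N}.
\]
For $k_1$, the region $\rho(x)\ge\rho(y)/2$ is handled by \eqref{int} with $\alpha=s$ and $\gamma=1$. In the remaining region $d(x,y)\gtrsim\rho(y)$, and the contribution is $\lesssim\rho(y)^{-N-s}\int_{\{\rho\le\rho(y)\}}\rho^{s-N}dx\lesssim\rho(y)^{-N}$. This proves \eqref{st}.

By H\"older's inequality and the first bound in \eqref{st},
\[
\delta(x)^s\,\G[g](x)^p\lesssim\int_\Omega k(x,y)\,\Phi(y)^p\,\delta(y)^s\,dy.
\]
Multiply by $\rho(x)^{-N}$ and integrate. The second bound in \eqref{st} and \eqref{Gamma} give the result.
\end{proof}

\begin{lemma}\label{subG}
Assume $p<p^*$. Let $z$ be a corkscrew point for $(\xi,r)$, where $\xi\in\partial\Omega$. Let $g\ge0$ vanish outside $B(\xi,r)$, and put $m:=\int g\,\delta^s$. Then
\[
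\int_\Omega\Gamma_z\,g\,dx\sim m\,r^{s-N},\qquad\int_\Omega\Gamma_z\,\G[g]^p\,dx\lesssim m^p\,r^{2s-(N-s)p}.
\]
\end{lemma}

\begin{proof}
The first relation follows from \eqref{Gamma}. By \eqref{K1}, the quotient $G(x,y)/\delta(y)^s$ is bounded by multiples of both $|x-y|^{s-N}$ and $\delta(x)^{-s}|x-y|^{2s-N}$. So for $y\in B(\xi,r)$,
\[
\int_\Omega\Gamma_z(x)\Big(\frac{G(x,y)}{\delta(y)^s}\Big)^pdx\lesssim r^s\int_{\R^N}\frac{|x-y|^{s-(N-s)p}}{(r+|x-y|)^N}\,dx\lesssim r^{2s-(N-s)p},
\]
because $-N<s-(N-s)p<0$. We conclude by Jensen's inequality.
\end{proof}

\subsection{Boundary behavior}

\begin{lemma}\label{fatou}
Let $\mu'\le\mu$ belong to $\M^+(\partial\Omega)$, and let $\tau\in\M^+(\Omega,\delta^s)$. For $\mu'$-a.e.\ $\xi$, the following hold as $t\to0^+$, with $x_t:=\xi+t\mathbf n_\xi$.
\begin{enumerate}[label=(\roman*)]
\item $\Mb[\mu'](x_t)\ge c\,(\Mb[\mu](x_t)+t^{s-1})$ for some $c=c(\xi)>0$.
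\item There are points $y_t$, outside any given Lebesgue null set, such that $|y_t-x_t|=o(t)$ and $\G[\tau](y_t)=o(\Mb[\mu'](x_t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_r=B(\xi,r)$ and $\tau_s=\delta^s\tau$. The measures $\tau_s$ and $\mu'$ are mutually singular. By Besicovitch's differentiation theorem, for $\mu'$-a.e.\ $\xi$,
\[
\mu(B_r)+r^{N-1}=O(\mu'(B_r)),\qquad\tau_s(B_r)=o(\mu'(B_r))\qquad\text{as }r\to0.
\]
For a finite measure $\lambda$ put
\[
I_t(\lambda):=t^s\int(t+|y-\xi|)^{-N}d\lambda(y)=Nt^s\int_0^\infty\lambda(B_r)(t+r)^{-N-1}dr.
\]
We have $I_t(\mu')\ge ct^{s-1}$, while radii bounded away from $0$ contribute only $O(t^s)$. Hence $I_t(\mu)=O(I_t(\mu'))$ and $I_t(\tau_s)=o(I_t(\mu'))$. By \eqref{K1}, $\Mb[\lambda](x_t)\sim I_t(\lambda)$ for $\lambda=\mu,\mu'$, which gives (i). By \eqref{Gamma}, $\int\psi_{x_t}\G[\tau]\,dx\sim I_t(\tau_s)$, and (ii) follows from Chebyshev's inequality.
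\end{proof}

\section{Linear equations and local estimates}\label{sL}

\subsection{Maximum principle}

\begin{lemma}\label{MP}
Let $\tau\in\M^+(\Omega,\delta^s)$ and $\mu\in\M^+(\partial\Omega)$. Assume $0\le v\le\G[\tau]+\Mb[\mu]$ and $\L v\le0$ in $\Omega$. Then
\[
v+\G[-\L v]=\Mb[\mu']\qquad\text{with }0\le\mu'\le\mu.
\]
In particular, $v=0$ if $\mu=0$ or if $v$ is bounded. If $F$ is compact and $v$ is bounded near each point of $\partial\Omega\setminus F$, then $\mu'$ is concentrated on $F$.
\end{lemma}

\begin{proof}
Applying \eqref{K2} to $\G[\tau]+\Mb[\mu]-v$ gives $v+\G[-\L v]=\Mb[\mu]-\Mb[\mu'']$ with $\mu''\ge0$. The left side is nonnegative, so $\mu-\mu''\ge0$ by \eqref{K2} again. Bounded functions are dominated by potentials, since $\G[\delta^{-2s}]\gtrsim1$ and $\delta^{-2s}\in L^1(\Omega,\delta^s)$. Finally, let $E\subset\partial\Omega\setminus F$ be compact. Then $\Mb[\mu'\one_E]\le C+\G[-\L v]$ in $\Omega$, so $\mu'(E)=0$ by what was just proved.
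\end{proof}

We record two consequences of Lemma \ref{MP} and \eqref{K3}. First,
\begin{equation}\label{rep}
v\in L^\infty(\Omega),\quad\L v=g\in L^1(\Omega,\delta^s)\quad\Longrightarrow\quad v=\G[g],
\end{equation}
as one sees by considering $|v-\G[g]|$. Second, for bounded $V\ge0$, the operator $\L+V$ satisfies the comparison principle in the class of bounded functions. For bounded $g$, we denote by $\G^V[g]$ the unique bounded solution of $v+\G[Vv]=\G[g]$.

\subsection{Subsolutions and supersolutions}

\begin{lemma}\label{sub}
Let $0\le v\in L^1(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item Assume $\L v+v^p\le0$ in a ball $B(x,2r)\subset\R^N$. Then
\[
r^{-N}\int_{B(x,r)}v\,dy\lesssim\Big(r^{-N}\int_{B(x,r)}v^p\,dy\Big)^{1/p}\lesssim\Theta_r[v](x)^{1/p},
\]
and $v$ tends to $0$ at every point of $\partial\Omega\cap B(x,2r)$.
\item Conversely, let $O\subset\R^N$ be open. If $v$ is continuous in $\Omega$, tends to $0$ on $O\cap\partial\Omega$, and satisfies $\L v+v^p\le0$ in $O\cap\Omega$, then $\L v+v^p\le0$ in $O$.
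\end{enumerate}
\end{lemma}

\begin{proof}
(i) Test the inequality with a standard cut-off function $\eta$ equal to $1$ on $B(x,r)$. Since $|\L\eta(y)|\lesssim r^N(r+|x-y|)^{-N-2s}$, this gives the estimate.

Let $\xi\in\partial\Omega\cap B(x,2r)$. By \eqref{K4}, $v\le A$ on $B(\xi,3t)$ for some $A$ and some small $t>0$. Take a smooth function $0\le\eta\le1$ which vanishes near $\xi$ and equals $1$ outside $B(\xi,t)$. Put $w:=v\one_{B(\xi,3t)}-A\eta-\Lambda\G[1]$. Then $w\le0$ outside $\Omega\cap B(\xi,t)$, and for $\Lambda$ large $\L w\le0$ in $\Omega\cap B(\xi,2t)$. So $w^+$ is bounded and $\L w^+\le0$ in $\Omega$. By Lemma \ref{MP}, $w^+=0$. Thus $v\le\Lambda\G[1]$ near $\xi$.

(ii) By \eqref{K3}, $\L(v-\varepsilon)^++v^p\one_{\{v>\varepsilon\}}\le0$ in $O\cap\Omega$. The same holds near $O\setminus\Omega$, because the nonnegative function $(v-\varepsilon)^+$ vanishes there. Let $\varepsilon\to0$.
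\end{proof}

\begin{lemma}\label{super}
Let $0\le v\in L^1(\Omega)\cap C^2(\Omega)$, and let $g\ge0$ be nondecreasing. Assume $\L v+g(v)\ge0$ in $B(x,2r)\subset\Omega$, and put $m:=\inf_{B(x,r)}v$. Then
\[
\Theta_r[v](x)\lesssim r^{-2s}m+g(m).
\]
In particular, if $\L v+Vv\ge0$ in $\Omega$ and $0\le V\lesssim\delta^{-2s}$, then $\T[v]\lesssim v$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B(x,2r))$ be a standard cut-off function equal to $1$ on $B(x,r)$. Let $A\le m$ be the largest number with $A\eta\le v$. There is $x_1\in\supp\eta$ with $v(x_1)=A\eta(x_1)\le m$. Then
\[
\Theta_r[v-A\eta](x)\lesssim\int J(x_1-y)(v-A\eta)(y)\,dy=-\L(v-A\eta)(x_1)\le g(m)+CAr^{-2s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{harnack}
Let $u$ be a solution, and let $x\in\Omega$ satisfy $u(x)\le K\delta(x)^{-\beta}$. Then, with constants depending on $K$,
\[
u\sim u(x)\ \text{ in }B(x,\delta(x)/4),\qquad
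\delta|\nabla u|+\delta^2|\nabla^2u|\lesssim u(x)\ \text{ in }B(x,\delta(x)/8).
\]
The same estimates hold at every $x\in\Omega$ for the functions $\G[1]$ and $\Mb[\mu]$.
\end{lemma}

\begin{proof}
Let $r=\delta(x)/4$ and $m=\inf_{B(x,r)}u$. By \eqref{K4} and Lemma \ref{super},
\[
\sup_{B(x,r)}u\lesssim r^{2s}\Theta_r[u](x)\lesssim m+r^{2s}m^p\lesssim m.
\]
The function $U=u(x+r\,\cdot)/u(x)$ is then comparable to $1$ in $B_1$ and has a bounded tail. It solves $\L U=-\kappa U^p$ with $\kappa\lesssim1$. Finitely many applications of \eqref{K5} give the derivative bounds. The proof for $\Mb[\mu]$ is the same. For $\G[1]$, use $\G[1]\sim\delta^s$, \eqref{int} and \eqref{K5}.
\end{proof}

\subsection{A Keller--Osserman estimate}

\begin{proposition}\label{KO}
If $p>1+2s$, every solution satisfies $u\le C\delta^{-\beta}$ with $C=C(N,s,p,\Omega)$.
\end{proposition}

\begin{proof}
Let $b\in(0,1)$. By Lemma \ref{sub}(i) with $r=\delta(x)/2$ and by \eqref{avg},
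\[
\int_\Omega u^p\delta^{2s+b}dx\lesssim\int_\Omega\delta^b\,\T[u]\,dx\lesssim\int_\Omega u\,dx<\infty.
\]
Since $\beta<1$, we may fix $b$ so small that $(2s+b+bp)/(p-1)<1$. H\"older's inequality then gives $u\in L^1(\Omega,\delta^{-b})$.

Next let $\theta\in(0,1)$ and $r=\delta(x)/2$. By \eqref{K4} with radius $\theta r$ and by Lemma \ref{sub}(i),
\[
u(x)\lesssim(\theta r)^{-N}\int_{B(x,r)}u\,dy+\theta^{2s}\,\T[u](x)\lesssim\theta^{-N}\big(\delta^{-2s}\T[u]\big)^{1/p}(x)+\theta^{2s}\,\T[u](x).
\]
By Young's inequality, $u\le C_\varepsilon\delta^{-\beta}+\varepsilon\T[u]$ for every $\varepsilon>0$. By \eqref{int}, $\T[\delta^{-\beta}]\lesssim\delta^{-\beta}$ and $\T$ is bounded on $L^1(\Omega,\delta^{-b})$. Fix $\varepsilon$ small and iterate. We obtain $u\le2C_\varepsilon\delta^{-\beta}+(\varepsilon\T)^n[u]$, and the last term tends to $0$ in $L^1(\Omega,\delta^{-b})$.
\end{proof}

\section{Semilinear equations: moderate minorants}\label{sM}

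In this section $p>1$ is arbitrary.

\subsection{Existence and comparison}
The next two lemmas are standard, and we recall their proofs.

\begin{lemma}\label{exist}
Let $f\ge0$, $\mu\ge0$ and $H=\G[f]+\Mb[\mu]\in L^p(\Omega,\delta^s)$. There is a unique $v\ge0$ with $v+\G[v^p]=H$, and it is nondecreasing in $(f,\mu)$. A solution lying below $\Mb[\mu]$, with $\mu\in\E$, equals $u_{\mu'}$ for some $\mu'\le\mu$.
\end{lemma}

\begin{proof}
By \eqref{K1} and Schauder's theorem, the map $v\mapsto(H-\G[v^p])^+$ has a fixed point $v$ in $\{0\le v\le H\}\subset L^1(\Omega)$. Let $w=\G[v^p]-H$. By \eqref{K3}, $\L w^+\le v^p\one_{\{w>0\}}=0$, so $w^+=0$ by Lemma \ref{MP}. Thus $v+\G[v^p]=H$.

If the data of $v_1$ are below those of $v_2$, then $(v_1-v_2)^+\le\G[v_2^p]$ and $\L(v_1-v_2)^+\le0$. Hence $v_1\le v_2$. The last assertion follows from Lemma \ref{MP}.
\end{proof}

\begin{lemma}\label{lift}
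Let $\underline v$ be a continuous subsolution. There are continuous subsolutions $\underline v\le v_1\le v_2\le\cdots$, each equal to $\underline v$ near $\partial\Omega$, which lie below every continuous supersolution above $\underline v$. If $\{v_j\}$ is bounded in $L^1(\Omega)$, its limit is a solution.
\end{lemma}

\begin{proof}
Let $\Omega_j\Subset\Omega$ be a smooth exhaustion. Let $v_j$ solve the equation in $\Omega_j$, with $v_j=\underline v$ outside $\Omega_j$. It is obtained from Lemma \ref{exist} in $\Omega_j$, with $H$ the Poisson integral of $\underline v$, and it is continuous in $\Omega$. The orderings follow from the comparison principle in $\Omega_j$.

The function $\max\{\underline v,v_j-\varepsilon\}$ is a subsolution in $\Omega_j$ by \eqref{K3}. It is also a subsolution near $\Omega\setminus\Omega_j$, because it equals $\underline v$ there and lies above $\underline v$ everywhere. Letting $\varepsilon\to0$, we see that $v_j$ is a subsolution. The last claim follows from \eqref{K4} and monotone convergence.
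\end{proof}

\subsection{The largest minorant}
Fix a solution $u>0$ and put
\[
u_*:=\sup\{u_\mu:\mu\in\E,\ u_\mu\le u\}.
\]
By Lemmas \ref{exist} and \ref{lift}, the following holds.
\begin{equation}\label{below}
\parbox{0.85\textwidth}{If a continuous subsolution lies below $u$ and below $\Mb[\mu]$ for some $\mu\in\E$, then it lies below some $u_{\mu'}\le u$ with $\mu'\in\E$.}
\end{equation}
Applying this to $\max\{u_{\mu_1},u_{\mu_2}\}$, we see that the family defining $u_*$ is directed upward. Choose an increasing sequence $v_n=u_{\mu_n}$ in this family along which $\int v_n$ tends to its supremum. Then $v_n\uparrow u_*$, and so $u_*$ is a solution. By Lemma \ref{exist}, $\{\mu_n\}$ is increasing.

\begin{proposition}\label{improve}
If $u\le\Lambda u_*$ for some constant $\Lambda$, then $u=u_*$.
\end{proposition}

\begin{proof}
Let $w:=u-u_*$ and $W:=p\int_0^1(u_*+tw)^{p-1}dt$, so that $(\L+W)w=0$. Since
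\[
u_*^p-v_n^p\le pu_*^{p-1}(u_*-v_n)\le W(u_*-v_n),
\]
we have $(\L+W)(u_*-v_n)\ge0$. By \eqref{K3}, the function $w_n:=\big(w-\Lambda(u_*-v_n)\big)^+$ satisfies $(\L+W)w_n\le0$. Moreover $w_n\le w$ and $w_n\le\Lambda v_n$. For every $m$,
\[
(v_m+w_n)^p-v_m^p=w_n\,p\int_0^1(v_m+tw_n)^{p-1}dt\le Ww_n.
\]
So $v_m+w_n$ is a subsolution. It lies below $u$ and below $\Mb[\mu_m+\Lambda\mu_n]$. By \eqref{below}, $v_m+w_n\le u_*$. Letting $m\to\infty$ gives $w_n=0$, that is, $w\le\Lambda(u_*-v_n)$. Letting $n\to\infty$ gives $w=0$.
\end{proof}

\subsection{Approximation by interior data}
For $k\ge1$ put
\begin{equation}\label{uk}
u_k:=\big(u^{1-p}+(k\G[1])^{1-p}\big)^{-\frac1{p-1}},\qquad f_k:=\L u_k+u_k^p.
\end{equation}
Then $u_k$ is smooth in $\Omega$, $u_k\le k\G[1]$, and $u_k\uparrow u$.

\begin{lemma}\label{approx}
One has $f_k\ge0$, $f_k\to0$ in $L^1_{\rm loc}(\Omega)$, and $u_k+\G[u_k^p]=\G[f_k]$.

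Let $0\le g_k\le f_k$, and assume that $\{\G[g_k]\}$ is bounded in $L^p(\Omega,\delta^s)$. Let $\tilde v_k\ge0$ solve $\tilde v_k+\G[\tilde v_k^p]=\G[g_k]$. Then $\tilde v_k\le u_k$, and a subsequence converges in $L^1(\Omega)$ to some $u_\mu\le u$ with $\mu\in\E$. In particular, for every $z\in\Omega$,
\begin{equation}\label{lower}
\int_\Omega\psi_z\,u_*\,dx\ge\liminf_{k\to\infty}\int_\Omega\Gamma_z\,\big(g_k-\G[g_k]^p\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The function $m(a,b)=(a^{1-p}+b^{1-p})^{-1/(p-1)}$ is concave and homogeneous of degree one, with $m_a=(m/a)^p$ and $m_b\ge0$. Evaluating these derivatives at $(u(x),k\G[1](x))$, we get
\[
\L u_k(x)\ge m_a\,\L u(x)+km_b\ge-u_k(x)^p.
\]
So $f_k\ge0$. The integral equation follows from \eqref{K2} and \eqref{rep}. By monotone convergence $f_k\to0$ in $\mathcal D'(\Omega)$, hence in $L^1_{\rm loc}(\Omega)$.

Lemma \ref{exist} gives $\tilde v_k\le u_k$. Since $\int g_k\delta^s\lesssim\int\delta^s\G[g_k]$, both $g_k$ and $\tilde v_k^p$ are bounded in $L^1(\Omega,\delta^s)$. By \eqref{K1}, along a subsequence, $\G[g_k]\to H$ and $\tilde v_k\to v$ in $L^1(\Omega)$. We have $\L H=0$ and $H\in L^p(\Omega,\delta^s)$, so $H$ is the Martin integral of a measure in $\E$. By dominated convergence $v$ is a solution, and $v\le\min\{u,H\}$. Lemma \ref{exist} shows that $v=u_\mu$ with $\mu\in\E$. Finally, $\int\psi_z\tilde v_k=\int\Gamma_z(g_k-\tilde v_k^p)$ and $\tilde v_k\le\G[g_k]$, which gives \eqref{lower}.
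\end{proof}

\section{Semilinear equations: representation}\label{sR}

We keep the notation of Section \ref{sM} and prove that $u\le\Lambda u_*$.

\subsection{The case $p>1+2s$}

\begin{proposition}\label{large}
If $p>1+2s$, then $u\le\Lambda u_*$ with $\Lambda=\Lambda(N,s,p,\Omega)$.
\end{proposition}

\begin{proof}
Fix $z\in\Omega$ and $k$. All implicit constants are independent of $z$, $k$ and $u$. Put
\[
V:=u_k^{p-1},\qquad\phi:=\G^V[\psi_z],\qquad h:=\phi/\Gamma_z\in(0,1].
\]
The functions $V$ and $\phi$ are bounded, and smooth in $\Omega$. By Proposition \ref{KO}, $V\lesssim\delta^{-2s}$. Since $(\L+V)u_k=f_k\ge0$ and $(\L+V)\phi=\psi_z\ge0$, Lemma \ref{super} gives
\begin{equation}\label{tails}
\T[u_k]\lesssim u_k,\qquad\T[\phi]\lesssim\phi.
\end{equation}
By \eqref{uk}, $\log u_k$ is a function of $(\log u,\log k\G[1])$ with bounded first and second derivatives. Hence Proposition \ref{KO} and Lemma \ref{harnack} give
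\begin{equation}\label{der}
\delta|\nabla u_k|+\delta^2|\nabla^2u_k|\lesssim u_k,\qquad\text{and consequently}\qquad f_k\lesssim\delta^{-2s}u_k.
\end{equation}

\textbf{Step 1.} We prove that
\begin{equation}\label{energy}
\int_\Omega\Gamma_z\,hf_k\,dx=\int_\Omega\psi_z\,u_k\,dx,\qquad
\int_\Omega\Gamma_z\,(hu_k)^p\,dx\le p'\int_\Omega\psi_z\,u_k\,dx.
\end{equation}
For bounded $g$ and $v=\G^V[g]$, Fubini's theorem gives
\begin{equation}\label{dual}
\int f_k\,v=\int(g-Vv)\,\G[f_k]=\int(g-Vv)\,(u_k+\G[Vu_k])=\int g\,u_k.
\end{equation}
Taking $g=\psi_z$ yields the first relation in \eqref{energy}.

Next, $\zeta:=\Gamma_zh^p=\phi^p\,\Gamma_z^{1-p}$ is a convex function of $(\phi,\Gamma_z)$ which is homogeneous of degree one. Therefore
\[
\L\zeta\le ph^{p-1}\L\phi-(p-1)h^p\,\L\Gamma_z\le p\psi_z-pV\zeta.
\]
By the comparison principle for $\L+V$, we get $\zeta+(p-1)\G^V[V\zeta]\le p\phi$. Multiply by $f_k$, integrate and use \eqref{dual}. This gives $(p-1)\int V\zeta u_k\le p\int\psi_zu_k$, which is the second relation.

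\textbf{Step 2.} Let $\xi\in\partial\Omega$ and $0<16r\le\rho_z(\xi)$. We prove that
\begin{equation}\label{flux}
\int_{B(\xi,r)}\phi f_k\,dx\lesssim\frac1r\int_{B(\xi,4r)}\phi\,u_k\,\delta^{1-2s}\,dx.
\end{equation}
Take $\chi\in C_c^\infty(B(\xi,2r))$ with $0\le\chi\le1$, $\chi=1$ on $B(\xi,r)$ and $r|\nabla\chi|+r^2|\nabla^2\chi|\lesssim1$. Then $(\L+V)(\chi u_k)=\chi f_k-\mathcal C$ in $\Omega$, where
\[
\mathcal C(x):=\mathrm{P.V.}\int J(x-y)\,u_k(y)\,(\chi(y)-\chi(x))\,dy.
\]
For fixed $k$ and $r$, \eqref{der} gives $|\mathcal C|\le C\delta^{-2s}$. So \eqref{rep} applies to $\chi u_k$. Multiply the resulting identity by the bounded function $\psi_z-V\phi$, whose potential is $\phi$, and integrate. Since $\chi\psi_z=0$, we obtain
\[
\int_\Omega\chi\,\phi f_k\,dx=\int_\Omega\phi\,\mathcal C\,dx.
\]
Write $\mathcal C=\mathcal C_1+\mathcal C_2$, where $\mathcal C_1$ is the integral over $|x-y|<\delta(x)/2$. The term $\mathcal C_1(x)$ vanishes unless $x\in B(\xi,4r)$. For such $x$ we have $\delta(x)\le4r$, and Taylor's formula with \eqref{der} gives
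\[
|\mathcal C_1(x)|\lesssim u_k(x)\big(r^{-2}+r^{-1}\delta(x)^{-1}\big)\delta(x)^{2-2s}\lesssim r^{-1}u_k(x)\,\delta(x)^{1-2s}.
\]
In the remaining region $|x-y|\sim d(x,y)$, so
\[
\mathcal C_2(x)\lesssim\frac1r\int_{B(\xi,2r)}\frac{t(x,y)}{d(x,y)^{N+2s}}\,u_k(y)\,dy,\qquad t(x,y):=\min\{r,d(x,y)\}.
\]
Let $P(x',y):=\delta(x')^{2s}(\delta(x')+|x'-y|)^{-N-2s}$ be the kernel of $\T$. Fix $x\in\Omega$ and $y\in\Omega\cap B(\xi,2r)$, and write $t=t(x,y)$. Then $\delta(y)\le2t$. Let $B'$ be the ball of radius $c_0t$ centered at a corkscrew point for $(y,t)$. It lies in $B(\xi,4r)$, and for $x'\in B'$,
\[
\delta(x')\sim t,\qquad P(x',y)\gtrsim t^{-N},\qquad P(x',x)\gtrsim t^{2s}d(x,y)^{-N-2s}.
\]
Integrating over $B'$, we find
\[
\frac{t(x,y)}{d(x,y)^{N+2s}}\lesssim\int_{\Omega\cap B(\xi,4r)}\delta(x')^{1-2s}P(x',x)\,P(x',y)\,dx'.
\]
Hence $\int\phi\,\mathcal C_2\lesssim r^{-1}\int_{B(\xi,4r)}\delta^{1-2s}\,\T[\phi]\,\T[u_k]$. Now \eqref{flux} follows from \eqref{tails}.

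\textbf{Step 3.} In the situation of Step 2, $\rho_z\sim\rho_z(\xi)$ on $B(\xi,4r)$. So on this ball $\phi\sim\delta(z)^s\rho_z(\xi)^{-N}h\,\delta^s$ by \eqref{Gamma}. Thus \eqref{der} and \eqref{flux} are the hypotheses of Proposition \ref{schur} for $g=hf_k$ and $\Phi=hu_k$. Together with \eqref{energy}, that proposition gives
\[
\int_\Omega\Gamma_z\,\G[hf_k]^p\,dx\le C_1\int_\Omega\psi_z\,u_k\,dx.
\]
Fix $\varepsilon\in(0,1)$ with $C_1\varepsilon^{p-1}\le\frac12$, and put $g_k:=\varepsilon hf_k\le f_k$, where $h$ depends on $k$. For fixed $z$, the sequence $\{\G[g_k]\}$ is bounded in $L^p(\Omega,\delta^s)$. By \eqref{lower} and \eqref{energy},
\[
\int_\Omega\psi_z\,u_*\,dx\ge\frac\varepsilon2\int_\Omega\psi_z\,u\,dx.
\]
By Proposition \ref{KO} and Lemma \ref{harnack}, these two integrals are comparable to $u_*(z)$ and $u(z)$. Since $z$ is arbitrary, the proof is complete.
\end{proof}

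\subsection{The case $p<p^*$}

\begin{proposition}\label{small}
If $p<p^*$, then $u\le\Lambda u_*$ for some $\Lambda$. If $p\le1+\frac{2s}N$, then $u$ is moderate.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\int_Bf_k\delta^s$ has a limit in $[0,\infty]$ for every ball $B$ of a countable base of $\R^N$. Let $S$ be the set of points for which this limit is infinite whenever $B$ contains the point. It is a compact subset of $\partial\Omega$. If $S=\emptyset$, then $\{f_k\}$ is bounded in $L^1(\Omega,\delta^s)$. In that case \eqref{K1} and Lemma \ref{approx} with $g_k=f_k$ give $u=u_\mu$ for some $\mu$, and we are done.

Assume $S\ne\emptyset$. Write $\K=\K_S$ and $B_x=B(x,\delta_S(x)/2)$, and define in $\Omega$
\[
\omega:=\K[u_*]^{1/p},\qquad Y:=\K[\omega].
\]
Note that $\omega\sim\omega(x)$ on $\Omega\cap B_x$.

\textbf{Step 1.} We prove that
\begin{equation}\label{mass}
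\int_{B(\xi,2r)}u_*\,dx\gtrsim r^{N-\beta}\qquad\text{for }\xi\in S,\ 0<r\le d_\Omega.
\end{equation}
Let $m=\varepsilon r^{N-s-\beta}$. For large $k$ there is $c_k\le1$ such that $g_k:=c_kf_k\one_{B(\xi,r)}$ satisfies $\int g_k\delta^s=m$. Let $z$ be a corkscrew point for $(\xi,r)$. By Lemma \ref{subG} and \eqref{lower}, $\int\psi_zu_*\ge(c\varepsilon-C\varepsilon^p)r^{-\beta}$. Choosing $\varepsilon$ small gives \eqref{mass}.

If $p\le1+\frac{2s}N$, then $\beta\ge N$ and \eqref{mass} contradicts $u\in L^1(\Omega)$. So $S=\emptyset$ in that case, which proves the second assertion. In general, \eqref{mass} gives
\begin{equation}\label{om}
\omega\gtrsim\delta_S^{-\beta},\qquad Y\gtrsim\delta_S^{-2s}\omega\gtrsim\delta_S^{-\beta p}.
\end{equation}

\textbf{Step 2.} Let $\kappa:=c_0/8$. We prove that
\begin{equation}\label{Y}
Y(x)\lesssim\K\big[u_*\one_{\Omega\setminus B(x,\kappa\delta_S(x))}\big](x)\le\omega(x)^p\qquad\text{for }x\in\Omega.
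\end{equation}
For $y\in\Omega$, let $B'_y\subset B_y$ be the ball of radius $c_0\delta_S(y)/2$ centered at a corkscrew point for $(y,\delta_S(y)/2)$. Put $m=\inf_{B'_y}u_*$. By Lemma \ref{super} and \eqref{om},
\[
\omega(y)^p\lesssim\delta_S(y)^{-2s}m+m^p\lesssim\omega(y)^{p-1}m+m^p.
\]
Hence $m\gtrsim\omega(y)$. If $B_y$ meets $B(x,\kappa\delta_S(x))$, then $\delta_S(x)\le2\delta_S(y)$. So in all cases at least half of $B'_y$ lies outside $B(x,\kappa\delta_S(x))$, and
\[
\int_{B_y\setminus B(x,\kappa\delta_S(x))}u_*\gtrsim\delta_S(y)^N\omega(y).
\]
Now \eqref{Y} follows from \eqref{avg} with $\Psi(y)=(\delta_S(x)+|x-y|)^{-N-2s}$.

\textbf{Step 3.} We construct $w_0$ such that
\begin{equation}\label{w0}
u-u_*\le w_0\le u,\qquad\L w_0+w_0^p\le0\ \text{ in }\R^N\setminus S.
\end{equation}
For fixed $j$, the functions $g_k^j:=f_k\one_{\{\delta_S\ge1/j\}}$ are bounded in $L^1(\Omega,\delta^s)$. Let $\tilde v_k^j\le u_k$ be given by Lemma \ref{approx}. Along a diagonal subsequence, $\tilde v_k^j\to v^j\le u_*$ in $L^1(\Omega)$ and a.e., and $v^j$ is nondecreasing in $j$.

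The function $u_k-\tilde v_k^j$ is nonnegative, continuous, and at most $k\G[1]$. It is a subsolution in $\Omega\cap\{\delta_S>1/j\}$, because $(a-b)^p\le a^p-b^p$ for $a\ge b\ge0$. By Lemma \ref{sub}(ii), it is a subsolution in the open subset $\{\delta_S>1/j\}$ of $\R^N$. Letting $k\to\infty$ and then $j\to\infty$, we see that $w_0:=u-\lim_jv^j$ satisfies \eqref{w0}.

\textbf{Step 4.} Let $Z:=\K[w_0]$, which is finite in $\Omega$. We prove that
\begin{equation}\label{ZY}
Z\lesssim Y.
\end{equation}
Put $q=1/p$. Fix $x\in\Omega$ and $t\ge\delta_S(x)$, and write $D_t=\Omega\cap B(x,t)$. Lemma \ref{sub}(i) gives $\int_{B_y}w_0\lesssim\delta_S(y)^NZ(y)^q$ for $y\in\Omega$. By Fubini's theorem,
\begin{equation}\label{loc}
\int_{D_t}w_0\lesssim\int_{D_{2t}}Z^q.
\end{equation}
Let $\mathcal N$ be the centered maximal function of $w_0/\omega$ with respect to the measure $\omega\one_{D_{4t}}dy$, which is finite by \eqref{Y}. The kernel of $\K$ at $y$ is a superposition of indicators of balls centered at $y$. So for $y\in D_{2t}$, by \eqref{Y},
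\[
Z(y)\le\K[w_0\one_{D_{4t}}](y)+CZ(x)\le\mathcal N(y)Y(y)+CZ(x)\lesssim\mathcal N(y)\,\omega(y)^p+Z(x).
\]
By Besicovitch's covering theorem, the maximal operator is of weak type $(1,1)$. Hence \eqref{loc} and Kolmogorov's inequality give
\[
\int_{D_t}w_0\lesssim\int_{D_{4t}}\mathcal N^q\omega+t^NZ(x)^q\lesssim\Big(\int_{D_{4t}}w_0\Big)^q\Big(\int_{D_{4t}}\omega\Big)^{1-q}+t^NZ(x)^q.
\]
Multiply by $t^{-N-2s-1}$ and integrate over $t\ge\delta_S(x)$. By H\"older's inequality and \eqref{om}, we get at the point $x$
\[
Z\lesssim Z^qY^{1-q}+\delta_S^{-2s}Z^q\lesssim Z^qY^{1-q}.
\]
This proves \eqref{ZY}.

\textbf{Step 5.} We conclude. Let $w=u-u_*$. Fix $x\in\Omega$ and put $r=\kappa\delta_S(x)$. By \eqref{w0}, \eqref{K4} and \eqref{ZY}, we have $w\le A:=Cr^{2s}Y(x)$ on $B_x$. By Lemma \ref{sub}(i), $w$ tends to $0$ on $\partial\Omega\cap B_x$. Take a standard smooth function $0\le\eta\le1$ with $\eta(x)=0$ and $\eta=1$ outside $B(x,r)$. Put
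\[
v:=w-A\eta-\Lambda u_*.
\]
Suppose $v(x)>0$. Then $v$ attains a positive maximum over $B(x,2r)$ at some $x_1\in\Omega\cap B(x,r)$. We have $-v\ge\Lambda u_*$ on $B(x,2r)\setminus B(x,r)$, and $-v\ge\Lambda u_*-w$ everywhere. By \eqref{Y} and \eqref{ZY},
\[
\L v(x_1)\ge-\int_{\R^N\setminus B(x,r)}J(x_1-y)\,v(y)\,dy\ge(c\Lambda-C)\,Y(x).
\]
On the other hand, $w\ge\Lambda u_*$ at $x_1$. So at this point $u^p-u_*^p\ge u_*^{p-1}w\ge\Lambda u_*^p$, and
\[
\L v(x_1)=\big(u_*^p-u^p+\Lambda u_*^p-A\,\L\eta\big)(x_1)\le CAr^{-2s}\le C'Y(x).
\]
This is impossible if $\Lambda$ exceeds a constant independent of $x$. Hence $u-u_*\le\Lambda u_*$ in $\Omega$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T1}]
We may assume $u>0$. By Propositions \ref{large}, \ref{small} and \ref{improve}, $u=u_*=\lim u_{\mu_n}$. Statement (i) follows from Proposition \ref{KO} and monotone convergence, since $\delta^{-\beta}\in L^1(\Omega)$. Statement (ii) is part of Proposition \ref{small}.
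\end{proof}

\section{Semilinear equations: the counterexample}\label{sC}

In this section $p^*\le p\le1+2s$, that is, $1\le\beta\le N-s$.

\subsection{The singular set}
Fix a bi-Lipschitz map $\Pi:[0,1]^{N-1}\to\partial\Omega$. We define families $\mathcal Q_i$ of closed dyadic cubes of side $2^{-i}$, starting with the unit cube. Each step from $\mathcal Q_i$ to $\mathcal Q_{i+1}$ is of one of two kinds. In a \emph{branching} step we keep all children of every cube. In a \emph{resting} step we keep one child of every cube. Put
\[
F:=\Pi\Big(\bigcap_i\bigcup_{Q\in\mathcal Q_i}Q\Big),\qquad n_i:=\#\mathcal Q_i,\qquad
a_i:=\big(n_i2^{-i(N-\beta)}\big)^{1/p'},\qquad T_i:=\sum_{l\ge i}a_l.
\]
A resting step multiplies $a_i$ by $2^{-(N-\beta)/p'}<1$. A branching step multiplies it by $2^{(\beta-1)/p'}\ge1$.

The steps come in consecutive blocks $j=1,2,\dots$ Block $j$ starts at a level $i_j$ and first rests until a level $i_j'$ so large that
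\begin{equation}\label{thin}
i_j'-i_j\ge j\,n_{i_j}^{p+1},\qquad a_{i_j'}\le j^{-2}.
\end{equation}
It then branches until the sum of the new terms $a_i$ first reaches $j^{-2}$. This takes finitely many steps, because these terms do not decrease. The sum of these terms, together with those of the next resting phase, lies between $j^{-2}$ and $Cj^{-2}$. Therefore
\begin{equation}\label{aT}
T_0<\infty,\qquad a_i/T_i\to0\quad\text{as }i\to\infty.
\end{equation}
By \eqref{thin}, $F$ is covered by at most $i_j'$ sets of diameter $\lesssim2^{-i_j'}$. So $F$ has Hausdorff dimension zero.

\begin{lemma}\label{polar}
Let $v$ be a solution with $v+\G[v^p]=\Mb[\mu]$, where $\mu$ is concentrated on $F$. Then $\mu=0$. In particular, $F$ is polar.
\end{lemma}

\begin{proof}
Suppose $\mu\ne0$. Let $\tau$ be the finite measure $v^p\delta^sdx$. For large $j$ put $n=n_{i_j}$, $R=2^{-i_j}$ and $R'=2^{-i_j'}$. For each $Q\in\mathcal Q_{i_j}$ pick $\xi_Q\in F\cap\Pi(Q)$ in the image of the descendant of $Q$ at level $i_j'$. The $n$ balls $B(\xi_Q,CR')$ cover $F$. The balls $B(\xi_Q,R)$ have bounded overlap, so
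\[
\sum_Q\tau(B(\xi_Q,R))\lesssim\tau(\{\delta<R\})\to0\qquad\text{as }j\to\infty.
\]
Hence, given $\varepsilon>0$, for all large $j$ there is $\xi=\xi_Q$ such that
\[
m:=\mu(B(\xi,CR'))\ge\frac{\|\mu\|}{2n}+\frac1\varepsilon\,\tau(B(\xi,R)).
\]
Let $R'\le r\le R/2$, and let $z$ be a corkscrew point for $(\xi,r)$. By \eqref{K1} and \eqref{Gamma},
\[
\int\psi_zv=\int\psi_z\Mb[\mu]-\int\Gamma_zv^p\ge c\,m\,r^{s-N}-C\,r^{s-N}\tau(B(\xi,R))-C\,r^sR^{-N}\|\tau\|.
\]
Fix $\varepsilon$ small. Then the right side is $\gtrsim m\,r^{s-N}$ for $R'\le r\le c'R/n$, where $c'>0$ does not depend on $j$. By Jensen's inequality and $p\ge p^*$,
\[
\tau(\supp\psi_z)\gtrsim r^{N+s}\big(m\,r^{s-N}\big)^p\ge m^p.
\]
As $r$ runs over the powers of $2$, these supports have bounded overlap, since $\delta\sim r$ on them. Summing, we get
\[
\|\tau\|\gtrsim\big(\|\mu\|/n\big)^p\,\big(i_j'-i_j-\log_2(n/c')-1\big).
\]
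By \eqref{thin}, the right side tends to infinity with $j$, which is a contradiction. For the last claim, take $v=u_{\mu\one_F}$ with $\mu\in\E$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[\sc Proof of Theorem \ref{T2}]
\textbf{Step 1.} We construct a subsolution. For $Q\in\mathcal Q_i$, let $\zeta_Q$ be the image under $\Pi$ of the center of $Q$, and put
\[
B_Q:=B\big(\zeta_Q+\lambda2^{-i}\mathbf n_{\zeta_Q},\ \lambda2^{-i}/8\big).
\]
Fix $\lambda>0$ so small that these balls lie in $\Omega$ and are pairwise disjoint. They accumulate only at $F$. Let $\eta_Q\in C_c^\infty(B_Q)$ be rescaled copies of one nonzero bump function with values in $[0,1]$. Define
\[
\underline v:=\varepsilon\sum_{i\ge i_0}\sum_{Q\in\mathcal Q_i}A_i\,\eta_Q,\qquad A_i:=2^{i\beta}\Big(\frac{T_i}{a_i}\Big)^{\frac1{p-1}}.
\]
The mass of level $l$ is comparable to $\varepsilon n_l2^{-lN}A_l=\varepsilon a_lT_l^{p'-1}$. So $\underline v\in L^1(\Omega)$ by \eqref{aT}. Moreover, if $i$ is so large that $a_i\le T_i/2$, then
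\[
\sum_{l>i}a_lT_l^{p'-1}\ge\int_0^{T_{i+1}}t^{p'-1}dt\gtrsim T_i^{p'}.
\]
Let $Q\in\mathcal Q_i$ with $i\ge i_0$, and let $x\in B_Q$. The descendants of $Q$ carry the fraction $1/n_i$ of the mass of each later level. Their balls lie within distance $C2^{-i}$ of $x$. Hence
\[
\L\underline v(x)\le C\varepsilon\,2^{2si}A_i-c\,\varepsilon\,2^{i(N+2s)}\,T_i^{p'}/n_i=\varepsilon A_i^p\Big(C\frac{a_i}{T_i}-c\Big).
\]
Also $\underline v(x)^p\le\varepsilon^pA_i^p$. By \eqref{aT}, $\L\underline v+\underline v^p\le0$ on all these balls if $i_0$ is large and $\varepsilon$ is small. At the other points of $\Omega$ we have $\underline v=0$, so $\L\underline v\le0$. Thus $\underline v$ is a nonzero continuous subsolution, and it vanishes near every point of $\partial\Omega\setminus F$.

\textbf{Step 2.} Let $v_j\ge\underline v$ be given by Lemma \ref{lift}. We bound $v_j$ in $L^1(\Omega)$. By Lemma \ref{sub}(ii), $\L v_j+v_j^p\le0$ in $\R^N\setminus F$. By Lemma \ref{sub}(i) and \eqref{avg},
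\[
\|v_j\|_{L^1}\lesssim\int_\Omega\K_F[v_j]^{1/p}\,dx.
\]
Split $\Omega$ into $E_0:=\Omega\cap\{\delta_F>\frac12\}$ and $E_i:=\Omega\cap\{2^{-i-1}<\delta_F\le2^{-i}\}$, $i\ge1$. Then
\[
|E_i|\lesssim n_i2^{-iN},\qquad\int_{E_i}\K_F[v_j]\,dx\lesssim2^{2si}\|v_j\|_{L^1}.
\]
Since $2s/p=\beta/p'$, H\"older's inequality gives
\[
\|v_j\|_{L^1}\lesssim\sum_i\big(2^{2si}\|v_j\|_{L^1}\big)^{1/p}\big(n_i2^{-iN}\big)^{1/p'}=T_0\,\|v_j\|_{L^1}^{1/p}.
\]
Each $\|v_j\|_{L^1}$ is finite, so $\|v_j\|_{L^1}\lesssim T_0^{p'}$.

\textbf{Step 3.} By Lemma \ref{lift}, $u:=\lim v_j\ge\underline v$ is a positive solution. By monotone convergence, $\L u+u^p\le0$ in $\R^N\setminus F$. So (i) follows from Lemma \ref{sub}(i). Let $v\le u$ be a moderate solution. By Lemma \ref{MP}, $v+\G[v^p]=\Mb[\mu]$ with $\mu$ concentrated on $F$. By Lemma \ref{polar}, $v=0$. This proves (ii).
\end{proof}

\section{Semilinear equations: uniqueness and removability}\label{sU}

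In this section $p<p^*$ or $p>1+2s$. For $\mu\in\E$ we then have
\begin{equation}\label{umu}
u_\mu\le K\delta^{-\beta}\qquad\text{for some }K=K(\mu).
\end{equation}
If $p>1+2s$, this is Proposition \ref{KO}. If $p<p^*$, it follows from $\Mb[\mu]\lesssim\|\mu\|\delta^{s-N}$ and $\beta>N-s$. We write $x_t=\xi+t\mathbf n_\xi$.

\begin{lemma}\label{gap}
Let $\mu\in\E$.
\begin{enumerate}[label=(\roman*)]
\item For $\mu$-a.e.\ $\xi$, one has $u_\mu(x_t)/\Mb[\mu](x_t)\to1$ as $t\to0^+$.
\item Let $\tilde u$ be a solution for which $u_\mu\le\tilde u$ fails. Then, on a set of positive $\mu$-measure,
\[
\liminf_{t\to0^+}\frac{u_\mu-\tilde u}{\Mb[\mu]+\delta^{s-1}}(x_t)>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{fatou} with $\mu'=\mu$ and $\tau=u_\mu^p\,dx$. This gives the limit along the points $y_t$. By \eqref{umu} and Lemma \ref{harnack}, the gradients of $u_\mu$ and $\Mb[\mu]$ are $O(\Mb[\mu](x_t)/t)$ on $B(x_t,t/8)$. Since $|y_t-x_t|=o(t)$, the claim follows.

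(ii) Let $v=(u_\mu-\tilde u)^+\not\equiv0$. By \eqref{K3}, $\L v\le0$. By Lemma \ref{MP}, $v=\Mb[\mu']-\G[\tau]$ a.e., with $0\ne\mu'\le\mu$. By Lemma \ref{fatou}, for $\mu'$-a.e.\ $\xi$ and small $t$,
\[
(u_\mu-\tilde u)(y_t)=v(y_t)\ge c(\xi)\,\big(\Mb[\mu](x_t)+t^{s-1}\big),\qquad|y_t-x_t|=o(t).
\]
In particular, $\tilde u(y_t)<u_\mu(y_t)\le K\delta(y_t)^{-\beta}$. So Lemma \ref{harnack} applies at $y_t$ to both solutions. Their gradients are $O(\Mb[\mu](x_t)/t)$ on the segment $[x_t,y_t]$. Hence we may replace $y_t$ by $x_t$, at the cost of halving $c(\xi)$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T3}]
(i) Let $\mu\in\E$. If $u_\mu\le u$, then $\mu\in\Tr(u)$ by Lemma \ref{gap}(i). If $u_\mu\le u$ fails, then Lemma \ref{gap}(ii) and $u_\mu\le\Mb[\mu]$ give $\limsup_{t\to0^+}u(x_t)/\Mb[\mu](x_t)<1$ on a set of positive $\mu$-measure. So $\Tr(u)=\{\mu\in\E:u_\mu\le u\}$, and the formula follows from Theorem \ref{T1}.

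(ii) Clearly $u\le\tilde u$ implies \eqref{bc}. Suppose that $u\le\tilde u$ fails. By Theorem \ref{T1}, there is $\mu\in\E$ such that $u_\mu\le u$ holds and $u_\mu\le\tilde u$ fails. By Lemma \ref{gap}(ii), for $\xi$ in a set of positive $\mu$-measure there is $c\in(0,1)$ such that, at $x_t$ and for small $t$,
\[
u-\tilde u=(u-u_\mu)+(u_\mu-\tilde u)\ge(u-u_\mu)+c\,(u_\mu+\delta^{s-1})\ge c\,(u+\delta^{s-1}).
\]
This set is not contained in a polar set. So \eqref{bc} fails.
\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{C}]
Suppose $\mu(F)>0$ for some $\mu\in\E$. Then $u_{\mu\one_F}$ is a nonzero solution. It lies below $\Mb[\mu\one_F]$, so it is bounded near every point of $\partial\Omega\setminus F$.

Conversely, let $u$ be a nonzero solution with this property. By Theorem \ref{T1}, $u\ge u_\mu$ for some nonzero $\mu\in\E$. By Lemma \ref{MP}, $\mu$ is concentrated on $F$. So $F$ is not polar.

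Finally, let $\mu\ne0$. By \eqref{K1}, $\int_{\{t<\delta<2t\}}\Mb[\mu]\,dx\gtrsim t^s\|\mu\|$ for small $t$. By H\"older's inequality,
\[
\int_{\{t<\delta<2t\}}\Mb[\mu]^p\,\delta^s\,dx\gtrsim\|\mu\|^p\,t^{1+s-(1-s)p}.
\]
If $p\ge\frac{1+s}{1-s}$, summing over dyadic $t$ shows that $\E=\{0\}$. By Theorem \ref{T1}, every solution is then zero.
\end{proof}

\end{document}
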